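\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\S}{\mathbb{S}^1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\M}{\mathcal{M}}

\title[Special values of motivic $L$-functions]{A short proof of the unit circle theorem for special values of motivic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a pure motive over $\Q$ of odd weight whose $L$-function is automorphic, tempered, cuspidal, and symplectic. L\"obrich, Ma, and Thorner formed a polynomial from the special values of $L(s,\M)$. They proved that its zeros are equidistributed on the unit circle for large conductor, under a condition on the Hodge numbers, and that nearly all of them lie on the circle for large weight. We give a short proof in which one estimate handles both the conductor and the weight. It also shows that at most $44$ zeros lie off the circle, whatever the weight, rank, conductor, and Hodge numbers.
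\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f$ be a newform of even weight $k\geq4$ and trivial nebentypus. Up to normalization, its period polynomial is
\[
\sum_{j=0}^{k-2}\binom{k-2}{j}\Lambda(k-1-j,f)z^j,
\]
where $\Lambda(s,f)$ is the completed $L$-function. Following work in level one by Conrey, Farmer, and Imamoglu \cite{CFI} and by El-Guindy and Raji \cite{EGR}, it was shown by Jin, Ma, Ono, and Soundararajan \cite{JMOS} that every zero of this polynomial is on the unit circle $\S$.

L\"obrich, Ma, and Thorner \cite{LMT} attached an analogous polynomial $p_{\M}(z)$ of degree $2m$ to a motive $\M$ of weight $2m+1$ (see \eqref{eqn:p}). Its coefficients involve products of binomial coefficients dictated by the Hodge numbers. The later papers of Dicks and Xue \cite{DX} and Jin \cite{Jin} concern sums weighted by a single binomial coefficient, and we know of no second proof of the main theorem of \cite{LMT}. We prove that theorem here, with a stronger third part. Zeros are always counted with multiplicity, and for $m\geq2$ we put
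\[
A_m:=\max_{1\leq j\leq m-1}\frac{2\pi}{m-j}\Big(\frac{\zeta(j+1/2)}{\zeta(j+3/2)}\Big)^2.
\]

\begin{theorem}
\label{thm:main}
Consider a pure motive $\M$ over $\Q$ with weight $2m+1\geq3$, even rank $d\geq2$, conductor $N$, root number $\varepsilon$, and Hodge numbers $h_0,\dots,h_m$. Assume that $L(s,\M)$ is the $L$-function of an algebraic, tempered, cuspidal symplectic representation of $\mathrm{GL}_d(\A_{\Q})$.
\begin{enumerate}
\item For $m=1$ and $h_0\in\{0,1\}$, every zero of $p_{\M}$ is on $\S$.
\item For $m\geq2$, the same holds if $2m^{h_m}\geq(1+1/m)^{h_0}$ and $N>A_m^d$.
\item In all cases, at least $2m-44$ of the $2m$ zeros of $p_{\M}$ are on $\S$.
\end{enumerate}
In Parts 1 and 2 the zeros become equidistributed as $N\to\infty$. More precisely, let $\omega_j:=\frac{\pi}{m}(j+\frac{1+\varepsilon}{4})$. Then the zeros are $e^{i\theta_0},\dots,e^{i\theta_{2m-1}}$, where
\begin{equation}
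\label{eqn:equi}
|\theta_j-\omega_j|<\frac{\pi}{m}\qquad\text{and}\qquad|\theta_j-\omega_j|\ll_d\frac{1}{mN^{1/8}}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{LMT}, Part 3 requires $m$ to be large, and the number of exceptions depends on $d$ and $N$. The asymptotic count that accompanies it there is recovered in Theorem \ref{thm:limit}. A borderline case of that count is discussed at the end of Section \ref{sec:m}.
\end{remark}

The proof in \cite{LMT} consists of three arguments. The case $m=1$ is treated separately for each root number, using the convexity bound. Part 2 quotes a theorem of P\'olya and Szeg\H{o} on trigonometric polynomials. Part 3 approximates half of $p_{\M}$ by a truncated hypergeometric series, estimates the error terms, applies Rouch\'e's theorem, and quotes a result of \cite{EGR}.

We also work with half of $p_{\M}$, normalized to a polynomial $R$ with $R(0)=1$, and we keep the coefficient inequalities that give rise to the hypotheses of Part 2. The simplification comes from two observations. First, the Hadamard product bounds the central value by the value only $3/4$ to its right. This removes the convexity bound and the special role of $m=1$, and it gives one estimate for $R-1$ that holds for all $m$, $d$, and $N$ (Lemma \ref{lem:majorant}). Second, Part 3 needs no approximation, because Jensen's formula bounds the number of zeros of $R$ using its size alone. The estimate gives equidistribution when applied on $|z|=1$, and it gives Part 3 when applied on $|z|=e^{d/2}$.

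Section \ref{sec:motivic} records the standard properties of $L(s,\M)$, which are also the starting point of \cite{LMT}. Beyond these we use only textbook complex analysis. Section \ref{sec:prelims} contains the lemmas, and Theorem \ref{thm:main} is proved in Sections \ref{sec:N} and \ref{sec:m}.

\section{Motivic $L$-functions}
\label{sec:motivic}

Let $\M$ be as in Theorem \ref{thm:main}. Its Hodge numbers are $h_\nu=\dim H^{\nu,2m+1-\nu}(\M)$, and its completed $L$-function is
\[
\Lambda(s,\M)=N^{s/2}L(s,\M)\prod_{\nu=0}^m\big(2(2\pi)^{\nu-s}\Gamma(s-\nu)\big)^{h_\nu}.
\]
We move the central point to the origin by writing $\ell(s):=L(m+1+s,\M)$ and $\xi(s):=\Lambda(m+1+s,\M)$, and we put
\[
g:=d/2=h_0+\dots+h_m,\qquad y:=2\pi N^{-1/d}\leq2\pi.
\]
Then, for some $\kappa>0$ independent of $s$,
\begin{equation}
\label{eqn:xi}
\xi(s)=\kappa\,y^{-gs}\ell(s)\prod_{\nu=0}^m\Gamma(m+1-\nu+s)^{h_\nu}.
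\end{equation}

The automorphy hypothesis is used only through the following properties.
\begin{itemize}
\item[(L1)] The Dirichlet coefficients of $\ell(s)$ are real, and for $\re(s)>1/2$ we have
\[
\ell(s)=\prod_p\prod_{i=1}^d\big(1-\alpha_{i,p}\,p^{-s-1/2}\big)^{-1},\qquad|\alpha_{i,p}|\leq1.
\]
\item[(L2)] The function $\xi$ is entire of order $1$, and $\xi(-s)=\varepsilon\xi(s)$ with $\varepsilon\in\{-1,1\}$.
\item[(L3)] We have $\xi(0)\geq0$.
\end{itemize}
The first two are standard for self-dual tempered cuspidal representations \cite[Chapter 5]{IK}. The third is the theorem of Lapid and Rallis \cite{LR} that a cuspidal symplectic representation has nonnegative central value. We need it only in Section \ref{sec:N}.

\section{Preliminary lemmas and setup}
\label{sec:prelims}

The polynomial of \cite{LMT} is
\begin{equation}
\label{eqn:p}
p_{\M}(z):=\sum_{k=0}^{2m}a_kz^k,\qquad a_k:=\xi(m-k)\prod_{\nu=0}^m\binom{2m-\nu}{m-|m-k|}^{h_\nu}.
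\end{equation}
Here $a_0=\xi(m)\neq0$ by (L1), and $a_{2m-k}=\varepsilon a_k$ by (L2). Let $b_k:=a_k/a_0$ for $0\leq k<m$, and let $b_m:=a_m/(2a_0)$. Then
\begin{equation}
\label{eqn:R}
\frac{p_{\M}(z)}{a_0}=R(z)+\varepsilon z^{2m}R(1/z),\qquad\text{where}\quad R(z):=\sum_{k=0}^mb_kz^k.
\end{equation}
Since $\binom{n}{k}\Gamma(n+1-k)=n!/k!$, it follows from \eqref{eqn:xi} that
\begin{equation}
\label{eqn:coeff}
\frac{a_k}{a_0}=\Big(\frac{y^k}{k!}\Big)^g\,\frac{\ell(m-k)}{\ell(m)}\qquad(0\leq k\leq m).
\end{equation}

We begin with the usual comparison with $\zeta(s)$, which also appears in \cite{JMOS,LMT}.

\begin{lemma}
\label{lem:euler}
If $1/2<s<t$, then
\[
\zeta(s+1/2)^{-d}\leq\ell(s)\leq\zeta(s+1/2)^d\qquad\text{and}\qquad\frac{\ell(s)}{\ell(t)}\leq\Big(\frac{\zeta(s+1/2)}{\zeta(t+1/2)}\Big)^d.
\]
\end{lemma}

\begin{proof}
By (L1), $\log\ell(s)=\sum_{p}\sum_{n\geq1}c_{p,n}n^{-1}p^{-n(s+1/2)}$ with $-d\leq c_{p,n}\leq d$. Replacing every $c_{p,n}$ by $1$ gives $\log\zeta(s+1/2)$. Now bound $|\log\ell(s)|$ and $\log\ell(s)-\log\ell(t)$ term by term.
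\end{proof}

The idea of bounding the central value through the Hadamard product is taken from \cite[Lemma 2.1]{JMOS}, where $\xi(0)$ is compared with $\xi(1)$. We need a point to the left of $1$.

\begin{lemma}
\label{lem:center}
If $s\geq3/4$, then $|\xi(0)|<\xi(s)$.
\end{lemma}

\begin{proof}
Since $\xi(s)>0$, we may assume that $\xi(0)\neq0$. Then $\xi$ is even and of order $1$, so $\xi(s)=\xi(0)\prod(1-s^2/\rho^2)$, a nonempty product over the pairs of zeros $\pm\rho$. By (L1) and (L2) we have $|\re(\rho)|\leq1/2$, so $\re(\rho^2)\leq1/4<s^2/2$. Thus $\rho^2$ is closer to $0$ than to $s^2$, and every factor has modulus greater than $1$.
\end{proof}

The next lemma is our main estimate.

\begin{lemma}
\label{lem:majorant}
For $1\leq k\leq m$ we have $|b_k|\leq\big(50\,y^{k-3/4}/(k-1)!\big)^g$. Consequently, for every $r>0$,
\begin{equation}
\label{eqn:majorant}
|R(z)-1|\leq\big(50\,r\,y^{1/4}e^{ry}\big)^g\qquad(|z|\leq r^g).
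\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eqn:coeff}, Lemma \ref{lem:euler}, and the bound $\zeta(s)<s/(s-1)$. If $k<m$, then $\ell(m-k)/\ell(m)\leq\zeta(3/2)^d\leq9^g$, which suffices because $9y^{3/4}<50$.

For $k=m$, insert \eqref{eqn:xi} into $|\xi(0)|<\xi(3/4)$. Log-convexity gives $\Gamma(n+3/4)\leq n\Gamma(n)$ for $n\geq1$, so
\[
\frac{|\ell(0)|}{\ell(m)}\leq\big((m+1)y^{-3/4}\big)^g\,\frac{\ell(3/4)}{\ell(m)}\leq\big(2my^{-3/4}\big)^g\zeta(5/4)^d\leq\big(50\,my^{-3/4}\big)^g,
\]
as required. Summing over $k$ and using $\sum x_k^g\leq(\sum x_k)^g$ for $x_k\geq0$ gives \eqref{eqn:majorant}.
\end{proof}

To pass from $R$ to $p_{\M}$ we use a classical winding number argument; for the case $c=0$, compare \cite{Chen,LS}. Let $\D$ be the open unit disc.

\begin{lemma}
\label{lem:winding}
If $R$ has $c$ zeros in $\D$, then $p_{\M}$ has at least $2m-2c$ zeros on $\S$.
\end{lemma}

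\begin{proof}
Suppose that $R$ does not vanish on $\S$, and let $\phi(\theta)$ be a continuous argument of $R(e^{i\theta})$. As $R$ has real coefficients, the right side of \eqref{eqn:R} at $z=e^{i\theta}$ equals
\begin{equation}
\label{eqn:phase}
R(e^{i\theta})\big(1+\varepsilon e^{2i(m\theta-\phi(\theta))}\big).
\end{equation}
By the argument principle, $m\theta-\phi(\theta)$ has net increase $2\pi(m-c)$ on $[0,2\pi]$. Hence \eqref{eqn:phase} vanishes at least $2m-2c$ times on $[0,2\pi)$.

If $R$ vanishes somewhere on $\S$, apply this argument to $R(tz)$ and let $t\uparrow1$. The corresponding polynomials \eqref{eqn:R} all have leading term $\varepsilon z^{2m}$, so their zeros converge to those of $p_{\M}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} when $m=1$ or $N$ is large}
\label{sec:N}

We prove Parts 1 and 2 together. In both we have $2m^{h_m}\geq(1+1/m)^{h_0}$, since for $m=1$ this says that $h_0\leq1$. Therefore \eqref{eqn:p}, (L3), and Lemma \ref{lem:center} give
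\[
0\leq\frac{b_m}{b_{m-1}}=\frac{\xi(0)}{2\xi(1)}\prod_{\nu=0}^m\Big(\frac{m+1-\nu}{m}\Big)^{h_\nu}<\frac{(1+1/m)^{h_0}}{2m^{h_m}}\leq1.
\]
For $1\leq k<m$, a range that is empty in Part 1, \eqref{eqn:coeff} and Lemma \ref{lem:euler} give
\[
0<\frac{b_k}{b_{k-1}}=\Big(\frac yk\Big)^g\frac{\ell(m-k)}{\ell(m-k+1)}\leq\big(A_mN^{-1/d}\big)^g<1.
\]
Thus $1=b_0>b_1>\dots>b_m\geq b_{m+1}:=0$.

As in the proof of the Enestr\"om--Kakeya theorem, whose use for such problems goes back to P\'olya \cite{Polya}, we write
\[
(1-z)R(z)=\sum_{k=1}^{m+1}(b_{k-1}-b_k)(1-z^k).
\]
If $|z|\leq1$ and $z\neq1$, then both this sum and $1-z$ have positive real part. Since also $R(1)>0$, the polynomial $R$ maps the closed unit disc into $\C\setminus(-\infty,0]$. By Lemma \ref{lem:winding}, every zero of $p_{\M}$ is on $\S$.

To locate the zeros, take $\phi$ in \eqref{eqn:phase} to be the principal argument. Then $m\theta-\phi(\theta)$ runs from $0$ to $2\pi m$, so for each $0\leq j<2m$ it takes the value $m\omega_j$ at some $\theta_j\in[0,2\pi)$. The points $e^{i\theta_j}$ are $2m$ distinct zeros of $p_{\M}$, and
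\[
\theta_j-\omega_j=\phi(\theta_j)/m.
\]
We have $|\phi|<\pi$, and \eqref{eqn:majorant} with $r=1$ gives
\[
|\phi(\theta)|\leq\pi|R(e^{i\theta})-1|\ll_dy^{g/4}\ll_dN^{-1/8}.
\]
This proves \eqref{eqn:equi}.\qed

\begin{remark}
The main theorem of \cite{LMT} states no rate. For $m=1$, its proof obtains any exponent below $1/4$ in place of our $1/8$, by means of the convexity bound.
\end{remark}

\section{Proof of Theorem \ref{thm:main} for arbitrary $m$ and $N$}
\label{sec:m}

Let $c$ be the number of zeros of $R$ in $\D$. Since $R(0)=1$, Jensen's formula on the circle $|z|=e^g$ and \eqref{eqn:majorant} with $r=e$ give
\[
e^{gc}\leq\max_{|z|=e^g}|R(z)|\leq1+\big(50(2\pi)^{1/4}e^{1+2\pi e}\big)^g<e^{23g}.
\]
In the last step we used $50(2\pi)^{1/4}<e^{4.4}$ and $2\pi e<17.1$. Hence $c\leq22$, and Part 3 follows from Lemma \ref{lem:winding}. This completes the proof of Theorem \ref{thm:main}.\qed

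\medskip

Lemma \ref{lem:majorant} also yields the asymptotic count in \cite[Theorem 5.1]{LMT}. In the notation of that paper,
\[
Q_{\M}(z)=z^mR(1/z),\qquad F_{d,N}(z)=\sum_{k=0}^\infty\Big(\frac{y^k}{k!}\Big)^gz^k.
\]
Let $c(t)$ be the number of zeros of $F_{d,N}$ in $|z|<t$, and let $c_{d,N}:=c(1)$.

\begin{theorem}
\label{thm:limit}
Fix $d$, $N$, and $t>0$ such that $F_{d,N}$ has no zero on $|z|=t$. For all sufficiently large $m$, the polynomial $Q_{\M}$ has exactly $m-c(t)$ zeros in $|z|<1/t$. If $t=1$, then moreover $p_{\M}$ has exactly $2m-2c_{d,N}$ zeros on $\S$.
\end{theorem}

\begin{proof}
Take any sequence of motives as in Theorem \ref{thm:main} with rank $d$, conductor $N$, and $m\to\infty$. By \eqref{eqn:coeff} and Lemma \ref{lem:euler}, $b_k\to(y^k/k!)^g$ for each $k$. The bound for $b_k$ in Lemma \ref{lem:majorant} is independent of $m$, so $R\to F_{d,N}$ locally uniformly on $\C$ by dominated convergence. By Hurwitz's theorem, $R$ eventually has exactly $c(t)$ zeros in $|z|\leq t$. Their reciprocals are the zeros of $Q_{\M}$ in $|z|\geq1/t$, and $Q_{\M}$ has degree $m$. This proves the first claim.

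If $t=1$, then Lemma \ref{lem:winding} gives at least $2m-2c_{d,N}$ zeros of $p_{\M}$ on $\S$. For $z\in\D$ we have $|z^{2m}R(1/z)|\leq|z|^m\sum|b_k|\ll_d|z|^m$, so $p_{\M}/a_0\to F_{d,N}$ locally uniformly on $\D$. Hence $p_{\M}$ eventually has at least $c_{d,N}$ zeros in $\D$. Their reciprocals are also zeros, so the count on $\S$ is exact.
\end{proof}

\begin{remark}
For $t=1$ the threshold for $m$ can be taken to depend on $d$ alone. Indeed, once $N$ is large in terms of $d$, we have $|R-1|<1$ and $|F_{d,N}-1|\leq(e^y-1)^g<1$ on the closed unit disc for every $m$.
\end{remark}

\begin{remark}
The statement of \cite[Theorem 5.1]{LMT} does not exclude a zero of $F_{d,N}$ on $\S$. In that case the proof given there passes to a circle of radius $r$ slightly greater than $1$, and so finds $m-c_{d,N}$ zeros of $Q_{\M}$ in $|z|<r$. This is Theorem \ref{thm:limit} with $t=1/r$. Some zero of $Q_{\M}$ then approaches $\S$, and neither argument determines from which side, so in this case we do not claim the count for $\D$ itself. We do not know whether the case ever occurs. Theorem \ref{thm:main} holds regardless.
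\end{remark}

\begin{thebibliography}{99}

\bibitem{Chen}
W. Chen, \emph{On the polynomials with all their zeros on the unit circle}, J. Math. Anal. Appl. \textbf{190} (1995), 714--724.

\bibitem{CFI}
J. B. Conrey, D. W. Farmer, and \"O. Imamoglu, \emph{The nontrivial zeros of period polynomials of modular forms lie on the unit circle}, Int. Math. Res. Not. IMRN (2013), no. 20, 4758--4771.

\bibitem{DX}
R. Dicks and H. Xue, \emph{Zeros of period polynomials for symmetric power $L$-functions}, arXiv:2501.18024.

\bibitem{EGR}
A. El-Guindy and W. Raji, \emph{Unimodularity of zeros of period polynomials of Hecke eigenforms}, Bull. Lond. Math. Soc. \textbf{46} (2014), 528--536.

\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol. 53, American Mathematical Society, Providence, RI, 2004.

\bibitem{Jin}
S. Jin, \emph{Jacobi endpoint pencils and sharp interlacing for centered binomial samples}, arXiv:2608.08714.

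\bibitem{JMOS}
S. Jin, W. Ma, K. Ono, and K. Soundararajan, \emph{Riemann hypothesis for period polynomials of modular forms}, Proc. Natl. Acad. Sci. USA \textbf{113} (2016), 2603--2608.

\bibitem{LS}
M. N. Lal\'in and C. J. Smyth, \emph{Unimodularity of zeros of self-inversive polynomials}, Acta Math. Hungar. \textbf{138} (2013), 85--101.

\bibitem{LR}
E. Lapid and S. Rallis, \emph{On the nonnegativity of $L(\frac12,\pi)$ for $\mathrm{SO}_{2n+1}$}, Ann. of Math. (2) \textbf{157} (2003), 891--917.

\bibitem{LMT}
S. L\"obrich, W. Ma, and J. Thorner, \emph{Special values of motivic $L$-functions and zeta-polynomials for symmetric powers of elliptic curves}, Res. Math. Sci. \textbf{4} (2017); arXiv:1606.07427.

\bibitem{Polya}
G. P\'olya, \emph{\"Uber die Nullstellen gewisser ganzer Funktionen}, Math. Z. \textbf{2} (1918), 352--383.

\end{thebibliography}

\end{document}
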